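\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathcal T}
\newcommand{\nb}{\bar\nabla}
\newcommand{\Db}{\bar\Delta}
\newcommand{\Lb}{\underline L}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathsf F}
\newcommand{\A}{\mathsf A}
\newcommand{\G}{\mathsf G}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Global shock fronts of the compressible Euler equations\\ with time-dependent damping in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study discontinuous solutions of the isentropic Euler equations with damping $-\frac{\mu}{(1+t)^\lambda}\rho u$ in $\R^n$, for $n\ge2$, $\mu>0$ and $\lambda\in[0,1)$. Constant damping is included. The initial data are small and contain a shock along an arbitrary smooth, strictly convex, closed hypersurface, with the gas at rest outside. We assume no symmetry, irrotationality or analyticity. We prove that the solution exists in the whole space for all time and that this shock remains its only singularity. The shock never disappears: its strength is comparable to $(1+t)^{-\frac{n-1}2}\exp(-\frac{\mu}{2(1-\lambda)}(1+t)^{1-\lambda})$. The flow behind it decays at the optimal algebraic rates known for smooth solutions and converges to a diffusion wave. The main obstacle is that the shock becomes characteristic at an exponential or stretched exponential rate, so the estimates of the local theory degenerate. We isolate a shrinking layer that determines the shock. In this layer the Rankine--Hugoniot conditions act as a second-order absorbing boundary condition, which gives energy estimates without loss of derivatives.
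\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Modeling equations and background}

We consider the damped compressible Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=-b(t)\rho u,
\end{cases}
\qquad b(t)=\frac{\mu}{(1+t)^\lambda},
\end{equation}
for the density $\rho$ and the velocity $u$ of a gas in $\R^n$. Throughout, $n\ge2$, $\mu>0$, $\lambda\in[0,1)$, and $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. Friction keeps small smooth flows smooth, but it does not prevent steep data from forming shocks. Our subject is the fate of a multi-dimensional shock once it is present.

Without damping, Majda \cite{Ma1,Ma2} constructed multi-dimensional shock fronts for a short time. His theory was sharpened by M\'etivier \cite{Me}, and made uniform for weak shocks by Francheteau--M\'etivier \cite{FM}. The question of global solutions containing such fronts was raised in \cite{Ma3}. Ginsberg--Rodnianski \cite{GR} answered it for potential flow in $\R^3$, near an $N$-wave. Potential flow has different jump conditions from the Euler system, in which a curved shock creates vorticity. For an instability result on planar shock patterns, see Lai--Xiang--Zhou \cite{LXZ}.

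For constant damping ($\lambda=0$), small smooth solutions are global and diffusive; see Hsiao--Liu \cite{HL} for $n=1$ and Sideris--Thomases--Wang \cite{STW} for $n=3$. Large data can break down \cite{STW}, and Chen \cite{Ch} described shock formation in three dimensions. The global behavior in the presence of shocks is understood in one dimension. Hsiao--Tang \cite{HT} and Hsiao--Luo \cite{HLu} treated piecewise smooth solutions, and Dafermos--Pan \cite{DP} treated $BV$ solutions.

For under-damping ($0<\lambda<1$), the linear theory is due to Wirth \cite{Wi}. Hou--Yin \cite{HY} and Pan \cite{Pa} obtained global smooth solutions in several dimensions. Ji--Mei \cite{JM}, whose paper is our starting point, found the optimal rates
\begin{equation}\label{JMrates}
\|\rho-1\|_{L^2}\approx(1+t)^{-\frac{1+\lambda}4n},\qquad
\|u\|_{L^2}\approx(1+t)^{-\frac{1+\lambda}4n-\frac{1-\lambda}2}.
\end{equation}
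Crin-Barat--Shou--Zhu \cite{CSZ} recently studied general partially dissipative systems with time-dependent coefficients. All these multi-dimensional global results concern solutions without shocks.

The purpose of this paper is to give a global theory of \eqref{euler} with a curved shock, with the true Rankine--Hugoniot conditions and without symmetry. To our knowledge no such result was available, even for $\lambda=0$. The solution turns out to have two parts. The shock obeys the laws of geometrical acoustics, and decays more slowly when $\lambda$ increases. The flow behind it obeys \eqref{JMrates}, and decays faster when $\lambda$ increases.

\subsection{Main results}

Put $\varpi=\frac{\gamma-1}2$, $h=(\rho^\varpi-1)/\varpi$, $c=1+\varpi h$, $U=(h,u)$ and $D_t=\partial_t+u\cdot\nabla$. Where the solution is smooth, \eqref{euler} is equivalent to
\begin{equation}\label{sym}
D_th+c\dv u=0,\qquad D_tu+c\nabla h+bu=0 .
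\end{equation}
Suppose that $U=0$ outside a bounded domain $\Omega_t$. Let $\Sigma_t=\partial\Omega_t$ have outer normal $\nu$ and normal speed $V$. We call the inner trace $\sigma=h|_{\Sigma_t}$ the \emph{shock strength}. The Rankine--Hugoniot conditions $\rho(V-u\cdot\nu)=V$ and $Vu=(p(\rho)-p(1))\nu$ give, for an outgoing front,
\begin{equation}\label{RH}
u=g(\sigma)\nu,\qquad V=V(\sigma)\qquad\text{on }\Sigma_t.
\end{equation}
Here $V^2=\rho\frac{p(\rho)-p(1)}{\rho-1}$ and $g=V(1-\rho^{-1})$. These functions are smooth, and
\begin{equation}\label{RHexp}
g=\sigma+O(\sigma^3),\qquad V=1+\tfrac{\gamma+1}4\sigma+O(\sigma^2),\qquad g+c-V=\tfrac{\gamma+1}4\sigma+O(\sigma^2).
\end{equation}
Thus Lax's condition $1<V<g+c$ holds for small $\sigma>0$.

A \emph{shock-front solution} consists of a smooth family $\Omega_t$ and a solution $U$ of \eqref{sym} in $\Omega_t$, smooth up to $\Sigma_t$, which satisfies \eqref{RH} with $\sigma>0$. Extended by $(\rho,u)=(1,0)$, it is an entropy solution of \eqref{euler}. Data $(\Omega_0,U_0)$ are \emph{compatible} if the formal Taylor series in $t$ determined by \eqref{sym} and $V=V(\sigma)$ satisfies $u=g(\sigma)\nu$ to infinite order. This is the usual necessary condition for a single shock to issue from $\Sigma_0$. Lemma \ref{le-data} shows that such data are abundant.

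\medskip\noindent{\bf Notations.}
We write $f\lesssim g$, or $f\le Cg$, when the constant depends only on $n,\gamma,\mu,\lambda$ and on $\Omega_0,\Lambda$ below. We write $f\approx g$ if $f\lesssim g\lesssim f$. The proof uses a large integer $m$, and constants $C_m$ may also depend on $m$ and $M$. The notations $f\preceq g$ and $f=O_*(g)$ mean
\[
|f|\le C_m(1+t)^{C_m}g .
\]
No constant depends on $\ve$ or on the time interval. Only in the two theorems and in Section \ref{sec-int} may $C$ depend on $r$ and $M$.

\begin{theorem}[Global existence and decay of the shock]\label{th1}
Let $n\ge2$, $\mu>0$, $\lambda\in[0,1)$ and $\gamma>1$. Let $\Omega_0\subset\R^n$ be a smooth bounded convex domain whose boundary has principal curvatures $\kappa_1,\dots,\kappa_{n-1}>0$. Fix $\Lambda\ge1$ and an integer $r\ge[\frac n2]+2$. There is an integer $k$, and for every $M$ there is $\ve_0>0$, with the following property. If $0<\ve\le\ve_0$ and $U_0\in C^\infty(\overline{\Omega_0})$ is compatible and satisfies
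\begin{equation}\label{data}
\|U_0\|_{C^k(\overline{\Omega_0})}\le M\ve,\qquad \ve\le\sigma_0\le\Lambda\ve\quad\text{on }\Sigma_0,
\end{equation}
then \eqref{euler} has a unique shock-front solution with these data for all $t\ge0$.

The domain $\Omega_t$ is strictly convex and lies within Hausdorff distance $C\ve$ of $\Omega_0+B_t(0)$. Along the ray $\dot x=V\nu$ issuing from $x_0\in\Sigma_0$,
\begin{equation}\label{law}
\sigma(t)=\big(1+O(\ve)\big)\,\sigma_0(x_0)\prod_{i=1}^{n-1}\big(1+t\kappa_i(x_0)\big)^{-\frac12}\exp\Big(-\frac12\int_0^tb(\tau)d\tau\Big),
\end{equation}
uniformly in $t\ge0$ and $x_0$.
\end{theorem}

\begin{theorem}[Optimal decay behind the shock]\label{th2}
The solution of Theorem \ref{th1} satisfies
\begin{equation}\label{decay}
\begin{cases}
\|\rho-1\|_{L^2(\R^n)}\le C\ve(1+t)^{-\frac{1+\lambda}4n},\\
\|\nabla(\rho,u)\|_{H^{r-1}(\Omega_t)}\le C\ve(1+t)^{-\frac{1+\lambda}4n-\frac{1+\lambda}2},\\
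\|u\|_{L^2(\R^n)}\le C\ve(1+t)^{-\frac{1+\lambda}4n-\frac{1-\lambda}2}.
\end{cases}
\end{equation}
Let $\bar\varrho=\int(\rho_0-1)dx$, and let $\mathcal G(t,\cdot)$ be the heat kernel at time $\int_0^tb^{-1}d\tau$. Then
\begin{equation}\label{gauss}
\|\rho-1-\bar\varrho\,\mathcal G\|_{L^2(\R^n)}=o\big(t^{-\frac{1+\lambda}4n}\big)\qquad\text{as }t\to\infty .
\end{equation}
In particular, the first rate in \eqref{decay} is attained when $\bar\varrho\ne0$.
\end{theorem}

\begin{remark}
The flows are in general rotational. The classical vorticity jump formula \cite{Ha} reads here
\[
\textstyle\sum_j\nu_j(\partial_ju_i-\partial_iu_j)=\big(-\frac{\gamma+1}4\sigma^2+O(\sigma^3)\big)\nb_i\sigma\quad\text{on }\Sigma_t,
\]
where $\nb$ is the tangential gradient. The law \eqref{law} is the one predicted formally by geometrical acoustics; compare \cite{Wh}.
\end{remark}

\begin{remark}
The shock is present in the data; we do not treat its development from a first singularity. We also do not treat $\lambda=1$, and we do not optimize $k$. Apart from textbook facts, the only result used without proof is the local theory, Proposition \ref{pr-local}.
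\end{remark}

\begin{remark}
The proof has four ingredients.

(i) Outgoing characteristics overtake the shock with relative speed $\approx\sigma$, which is integrable in time. The shock is therefore determined by a layer of width $\approx\sigma/b$. In this layer the natural derivatives are the derivative along rays, $\sigma$ times the normal derivative, and $\sigma^{1/2}$ times the tangential gradient.

(ii) The standard energy loses one derivative on the front. We use instead the wave equation for $h$. Because of a cancellation in the jump conditions, $h$ satisfies $L^2h=0$ on the shock to leading order, where $L$ is the outgoing acoustic derivative. This is the second absorbing condition of Engquist--Majda \cite{EM}, and it admits an energy estimate that is uniform as $\sigma\to0$. Second-order boundary conditions for the pressure were used in local shock theory by Blokhin (see \cite{BT}). Energy methods for absorbing conditions appear in \cite{HJ}, and almost null multipliers near shocks in \cite{GR}.

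(iii) The resulting energy may grow like a negative power of $\sigma$. The essential point is that this power does not depend on the number of derivatives.

(iv) Transport estimates gain a fixed power of $\sigma$ at the cost of four derivatives. Iterating them turns the growing bound into sharp decay. This interplay of two levels of regularity is in the spirit of \cite{GT}.
\end{remark}

Section 2 rewrites the system in a frame attached to the shock. Section 3 contains the transport estimates. Section 4 treats the linear wave equation in the layer, and Section 5 applies it to the nonlinear system. Both theorems are proved in Section 6.

\section{Reformulated Euler system near the shock}

\subsection{The frame}

As in the geometric approach to free boundaries \cite{CL}, we use the distance $y(t,x)$ from $x\in\Omega_t$ to $\Sigma_t$. Near $\Sigma_t$ put
\[
\nu=-\nabla y,\quad V=\partial_ty,\quad A=\nabla\nu,\quad H=\operatorname{tr}A,
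\]
\[
N=\nu\cdot\nabla,\quad \nb_i=\partial_i-\nu_iN,\quad \T=\partial_t+VN,\quad \Db=\textstyle\sum_i\nb_i\nb_i .
\]
Then $Ny=-1$, $\T y=0$, $\nb y=0$, and
\[
N\nu=0,\qquad NV=0,\qquad \T\nu=-\nb V,\qquad \nb\nu=A,\qquad \Delta=N^2+HN+\Db .
\]
Tangential divergences of tangent fields integrate to zero on the level sets of $y$. Direct computation gives
\begin{equation}\label{comm}
\begin{aligned}
&[N,\nb_i]=-A_{il}\nb_l, &&[\T,\nb_i]=-VA_{il}\nb_l+\nu_i\nb V\cdot\nb,\\
&[\T,N]=-\nb V\cdot\nb, &&[\nb_i,\nb_j]=(\nu_iA_{jl}-\nu_jA_{il})\nb_l,
\end{aligned}
\end{equation}
and consequently
\begin{equation}\label{ricc}
\begin{gathered}
\T A_{ij}=-\nb_i\nb_jV-V(A^2)_{ij}+\nu_i(A\nb V)_j,\\
\T H=-\Db V-V|A|^2,\qquad \Db\nu=\nb H-|A|^2\nu .
\end{gathered}
\end{equation}

We call $\T,N,\nb_1,\dots,\nb_n$ \emph{letters} and denote them by $D$, $X$ or $Y$. A \emph{word} $D^\alpha$ is a composition of $|\alpha|$ letters, of which $j(\alpha)$ equal $N$. It is \emph{tangential} if $j(\alpha)=0$. Words act on Cartesian components.

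Let $\Gamma$ stand for any sum of entries of $A$ and $\nb V$ with coefficients polynomial in $(\nu,V)$. By \eqref{comm}, the commutator of two letters has the form $\Gamma\nb$. Leibniz' rule then gives, up to numerical coefficients,
\begin{align}
[X,D^\alpha]&=\sum(D^{\alpha_1}\Gamma)D^{\alpha'},\label{C1}\\
[XY,D^\alpha]&=\sum(D^{\alpha_1}\Gamma)\,\{X\text{ or }Y\}\,D^{\alpha'}+\sum(XD^{\alpha_1}\Gamma)D^{\alpha'}+\sum(D^{\alpha_1}\Gamma)(D^{\alpha_2}\Gamma)D^{\alpha'}.\label{C2}
\end{align}
In each term $|\alpha'|\ge1$, the lengths of the words $\alpha_i,\alpha'$ add up to $|\alpha|$, and these words contain at most $j(\alpha)$ letters $N$ in total. In particular,
\begin{equation}\label{ext}
ND^\beta f=\sum(D^{\beta_1}\Gamma)D^{\beta'}f\qquad\text{for }f=\nu\text{ or }f=V .
\end{equation}
Hence a non-tangential word applied to $\nu$ or $V$ is a sum of products of shorter words.

\subsection{The equations}

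Set $\Phi=(U,V-1)$, $s=u\cdot\nu+c-V$, $R=h+u\cdot\nu$, $W=u-h\nu$, and
\[
L=D_t+cN=\T+sN+u\cdot\nb,\qquad \Lb=L-2cN,\qquad P=\Lb L-c^2\Db .
\]
On $\Sigma_t$ the quantities $s$ and $c$ are functions of $\sigma$, and $L=\T+sN$. There we define
\[
B=\T L-\tfrac12sc\,\Db=\T^2+s\T N+(\T s)N-\tfrac12sc\,\Db .
\]
Expanding $P$ gives
\[
P=P_2+\sum q'X,\qquad P_2=\T^2-2N\T-\Db+\sum qXY .
\]
Each $q$ is a polynomial in $(\nu,\Phi)$ vanishing at $\Phi=0$. Each $q'$ is a sum of terms $D\Phi$ and $\Phi A$ with coefficients polynomial in $(\nu,\Phi)$.

\begin{lemma}\label{le-eq}
A shock-front solution satisfies the following equations.

{\rm(i)} With $Q$ denoting sums of terms $\Phi\,D\Phi$ with coefficients polynomial in $\nu$,
\begin{align}
NW&=\T u+\nb h+bu+Q,\label{W}\\
\T R+\tfrac12(b+H)R&=\tfrac12(H-b)W\cdot\nu-\nb\cdot W+Q.\label{R}
\end{align}

{\rm(ii)} With $\mathcal Q$ a sum of terms $D\Phi\,D\Phi$, $\Phi\,D\Phi$, $\Phi A\,D\Phi$ with coefficients polynomial in $(b,\nu,\Phi)$,
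\begin{equation}\label{wave}
P_2h=(b+H)Nh-b\T h+\mathcal Q .
\end{equation}

{\rm(iii)} On $\Sigma_t$ there are smooth functions $a_i(\sigma)$, with $a_1(0)=a_2(0)=\frac12$, such that
\begin{align}
\T\sigma+sNh&=-\sigma a_1H-\sigma a_2b+\sigma^3a_3Nh,\label{shock}\\
Bh&=\tfrac12\sigma(|A|^2-\dot b)-\tfrac12(H+b)\T\sigma+\mathcal Q_\Sigma.\label{BC}
\end{align}
Here $\mathcal Q_\Sigma$ is a sum of terms
\[
\sigma^2\Db\sigma,\quad \sigma|\nb\sigma|^2,\quad \sigma^2,\quad \sigma^2|A|^2,\quad \sigma\T\sigma,\quad \sigma H\T\sigma,\quad \sigma^2\T\sigma\,Nh,\quad \sigma^3\T Nh,
\]
with coefficients smooth in $\sigma$ and polynomial in $b,\dot b$.
\end{lemma}

\begin{proof}
(i) In the frame, \eqref{sym} reads
\[
\T h-Nh+\nu\cdot Nu+\nb\cdot u=Q,\qquad \T u-Nu+\nu Nh+\nb h+bu=Q .
\]
The second equation is \eqref{W}. Add its normal component to the first equation. Then use $\nb\cdot u=hH+\nb\cdot W$, $2h=R-W\cdot\nu$ and $2u\cdot\nu=R+W\cdot\nu$ to obtain \eqref{R}.

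(ii) Apply $D_t$ to the first equation of \eqref{sym} and $\dv$ to the second. This gives
\[
D_t^2h-c^2\Delta h+bD_th=c\operatorname{tr}(\nabla u)^2+\varpi c\big(|\nabla h|^2+(\dv u)^2\big).
\]
Now use $\Lb L=D_t^2-c^2N^2+[D_t,cN]-c(Nc)N$, together with
\[
[D_t,cN]=(D_tc)N+c(Au-\nb V-Nu)\cdot\nabla .
\]

(iii) On $\Sigma_t$ we have $D_t=\T-(c-s)N$ and $u=g\nu$. Therefore
\[
\T\sigma-(c-s)Nh+c(\nu\cdot Nu+gH)=0,\qquad g'\T\sigma-(c-s)\nu\cdot Nu+cNh+bg=0 .
\]
Eliminating $\nu\cdot Nu$,
\[
(c-s+cg')\T\sigma+s(2c-s)Nh+cg\big((c-s)H+b\big)=0 .
\]
Since $g'=1+O(\sigma^2)$, this is \eqref{shock}. Apply $\T$ to \eqref{shock} and insert the formula for $\T H$ from \eqref{ricc}. The coefficient of $\Db\sigma$ in $Bh$ is $\sigma a_1V'-\frac12sc$. It is $O(\sigma^2)$, because $V'(0)=s'(0)$ by \eqref{RHexp}. This cancellation gives \eqref{BC}.
\end{proof}

\subsection{Local solutions}

Lax shocks of small positive strength for isentropic gas dynamics are uniformly stable in the sense of \cite{Ma1}. We use the following form of the local theory; see \cite{Ma2} and \cite[Section 4]{Me}.

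\begin{proposition}[Majda, M\'etivier]\label{pr-local}
There are $\sigma_*>0$ and an integer $r_0$ with the following property. Smooth compatible data with $\rho_0>0$ and $0<\sigma_0<\sigma_*$ generate a unique shock-front solution on a maximal interval $[0,T^*)$. Suppose that on every bounded subinterval of $[0,T^*)$ the domains $\Omega_t$ are convex, the norms $\|U\|_{C^{r_0}(\overline{\Omega_t})}$ and $\|\nu\|_{C^{r_0}(\Sigma_t)}$ are bounded, $\rho$ is bounded away from zero, and $\sigma$ stays in a compact subset of $(0,\sigma_*)$. Then $T^*=\infty$.
\end{proposition}

These references treat conservation laws without a source. The smooth term $b(t)\rho u$ changes neither the jump conditions nor the principal part, and enters their estimates only as a term of order zero. The gas outside $\Omega_t$ stays at rest because $V>1$. No uniformity as $\sigma\to0$ is taken from the local theory.

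\begin{lemma}\label{le-data}
Prescribe smooth functions $\sigma_0/\ve\in[1,\Lambda]$ and $N^lR/\ve$, $l\ge1$, on $\Sigma_0$, independently of $\ve$. For every $k$ there is $M$ such that, for small $\ve$, these are the traces of compatible data satisfying \eqref{data}. The data can be modified freely away from $\Sigma_0$.
\end{lemma}

\begin{proof}
By \eqref{sym}, $\T U=\mathcal MNU$ plus terms without normal derivatives. On $\Sigma_0$ the matrix $\mathcal M$ has the eigenvalue $-s$ on $(1,\nu)$. It preserves the space $E=\{(\dot h,\dot u):\dot h+\dot u\cdot\nu=0\}$, on which its eigenvalues are $c-s$ and $2c-s$.

The $l$-th compatibility condition is $\T^l(u-g(h)\nu)=0$. It prescribes the image of $\mathcal M^lN^lU$ under the map $(\dot h,\dot u)\mapsto\dot u-g'\dot h\nu$, in terms of the traces $N^iU$, $i<l$, and their tangential derivatives. This map is uniformly invertible from $E$ to $\R^n$. Hence the $E$-component of $N^lU$ is determined recursively. It is $O(\ve)$ in every tangential norm, since all terms vanish with $U$. Borel's lemma completes the construction.
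\end{proof}

\section{Pointwise estimates in the shock layer}

Define the reference amplitude and the layer by
\[
\eta(t)=\ve(1+t)^{-\frac{n-1}2}e^{-\frac12\int_0^tb},\qquad w(t)=K\int_t^\infty\eta\,d\tau,\qquad \Pi_t=\{0\le y\le w(t)\}.
\]
The constant $K$ is fixed in Lemma \ref{le-front}. Then $w\approx\eta/b$ and $\dot w=-K\eta$. Since $\lambda<1$, for each fixed $a>0$ a quantity $O_*(\eta^a)$ is integrable in time. If $\ve$ is small, it is also smaller than any prescribed multiple of $(1+t)^{-2}$. We use these facts constantly.

Let $m\ge200$ be a multiple of $4$, and put $m_0=3m/4$ and $k=m+2$. By \eqref{data} and the equations, at $t=0$ we have $|D^\beta\Phi|\le C_m\ve$ and $|D^\beta\nu|\le C_m$ for $|\beta|\le k$.

In Sections 3--5 we work on an interval $[0,T]$, $T<T^*$, under the following \emph{a priori assumption}: $\Omega_t$ is strictly convex, its principal curvatures are at most $1+\max\kappa_i$, and
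\begin{equation}\label{boot}
|D^\beta U|\le\eta^{\frac9{10}-\frac23j(\beta)}\quad\text{in }\Pi_t,\qquad|\beta|\le m_0 .
\end{equation}
The curvature bound and convexity make $y$ smooth in $\Pi_t$. We always take $\ve$ small depending on $m$ and $M$.

\begin{lemma}\label{le-front}
The principal curvatures of $\Sigma_t$ are $\approx(1+t)^{-1}$ and at most $\frac12+\max\kappa_i$. Moreover $\sigma\approx\eta$ and $|\T\sigma|\lesssim b\eta$. One can choose $K$, independent of $m$ and $M$, so that $s\approx\eta$ and $\dot w+s\le0$ in $\Pi_t$.
\end{lemma}

\begin{proof}
Along a ray, take an orthonormal tangent frame with $\T e_a=-(e_a\cdot\T\nu)\nu$. In this frame \eqref{ricc} gives
\begin{equation}\label{Ainv}
\tfrac d{dt}A^{-1}=VI+A^{-1}(\operatorname{Hess}V)A^{-1}.
\end{equation}
By \eqref{boot}, $|V-1|+|\operatorname{Hess}V|\lesssim\eta^{9/10}$. A continuity argument yields $A^{-1}=A(0)^{-1}+tI+O(\ve^{9/10})$, which proves the first claim. Next, \eqref{shock} gives
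\begin{equation}\label{logs}
\T\log\sigma=-\tfrac12(H+b)+O(|Nh|+\sigma),
\end{equation}
and the error is $O(\eta^{7/30})$. Integration gives \eqref{law} with $O(\ve^{7/30})$ in place of $O(\ve)$. Hence $\sigma\approx\eta$ and $|\T\sigma|\lesssim b\eta$, with constants independent of $K$. Finally, $s$ varies across the layer by $O(w\eta^{7/30})$, which is much smaller than $\eta$. So $s\approx\eta$ with constants independent of $K$, and we fix $K$ with $s\le K\eta$.
\end{proof}

In the layer, $A=A|_{\Sigma_t}(I-yA|_{\Sigma_t})^{-1}$, so $|A|\lesssim(1+t)^{-1}$ there as well. For $e\in\R$ and an integer $l$, let $\cS(l,e)$ be the statement
\[
|D^\beta U|\preceq\eta^{\min\{1,\,e-\frac23j(\beta)\}}\quad\text{in }\Pi_t,\qquad|\beta|\le l .
\]
Thus \eqref{boot} gives $\cS(m_0,\frac9{10})$. In a product of derivatives, we call one factor of highest order the \emph{top} factor, and the others \emph{low}. In all products below, low factors have order at most $\frac m2+3$.

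\begin{lemma}\label{le-desc}
Let $l\le m$ and suppose that $\cS(l,e)$ holds. Then

{\rm(i)} $|D^\beta\nu|\preceq\eta^{\min\{0,e\}}$ and $|D^\beta(V-1)|\preceq\eta^{\min\{1,e\}}$ in $\Pi_t$ for $|\beta|\le l-1$;

{\rm(ii)} $\cS(l-4,e+\frac15)$ holds.
\end{lemma}

\begin{proof}
(i) For tangential words on $\Sigma_t$, the bound on $V=V(\sigma)$ follows from the chain rule, up to length $l$. For $\nu$ we have
\[
\T D^\beta\nu=-D^\beta\nb V+\sum(D^{\beta_1}\Gamma)D^{\beta'}\nu .
\]
For $|\beta|\ge2$, the derivatives of $\nu$ of order $|\beta|$ on the right have coefficients bounded by $C_m(1+t)^{-1}$. Gronwall's inequality therefore costs only a power of $1+t$. We argue by induction on $|\beta|$, first for $(l,e)=(m_0,\frac9{10})$. This shows that low derivatives of $\nu$ are $\preceq1$. The same induction then gives the general case on $\Sigma_t$.

By \eqref{ext}, non-tangential words reduce to shorter ones. Integrating \eqref{ext} along normals, over a length at most $w$, extends the bounds to $\Pi_t$.

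(ii) Put $\pi(j)=\min\{1,e+\frac15-\frac23j\}$. We bound the expressions obtained from \eqref{W} and \eqref{R} by applying a word $D^\beta$ with $j(\beta)=j$.

A coefficient formed from derivatives of $\nu$ or $\Gamma$ can fail to be $\preceq1$ only if $e<0$ and it contains the top factor. The other factors then obey \eqref{boot}, and the product is $\preceq\eta^{e+\frac9{10}-\frac23j}\le\eta^{\pi(j)}$. So we may treat all these coefficients as $O_*(1)$.

\emph{Quadratic terms.} The two $\Phi$-factors in a term of $D^\beta Q$ carry $j_1$ and $j_2$ letters $N$, with $j_1+j_2\le j+1$. Say the first factor is low. If $e-\frac23j_2\le1$, use \eqref{boot} for the first factor and $\cS(l,e)$ for the second. The exponent is at least $e-\frac23j+\frac7{30}$. Otherwise use $\cS(l,e)$ for both, and the exponent is at least $1+\min\{1,e-\frac23(j+1)\}$. Thus $|D^\beta Q|\preceq\eta^{\pi(j)}$ for $|\beta|\le l-2$.

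\emph{The component $W$.} If $j\ge1$, move one letter $N$ to the right by \eqref{C1} and use \eqref{W}. All resulting linear terms contain at most $j-1$ letters $N$. Hence $|D^\beta W|\preceq\eta^{\pi(j)}$ for $|\beta|\le l-2$.

If $j=0$, integrate $ND^\beta W$ from $\Sigma_t$, where $W=(g(\sigma)-\sigma)\nu$ is cubic in $\sigma$. Since $w\preceq\eta$, we get $|D^\beta W|\preceq\eta^{\pi(0)}$ for $|\beta|\le l-3$.

\emph{The component $R$.} For $|\beta|\le l-4$, equation \eqref{R} now gives
\[
\big|(\T+\tfrac b2)D^\beta R\big|\le\frac{C_m}{1+t}\sum_{|\beta'|=|\beta|}|D^{\beta'}R|+O_*(1)\sum_{|\beta'|<|\beta|}|D^{\beta'}R|+O_*(\eta^{\pi(j)}),
\]
where $j(\beta')\le j$ in both sums. The integral curves of $\T$ preserve $y$, and $w$ decreases. Traced backwards, they therefore stay in the layer until $t=0$. Moreover $e^{-\frac12\int_\tau^tb}\preceq\eta(t)/\eta(\tau)$ and $\pi(j)\le1$. Gronwall's inequality and induction on $|\beta|$ give $|D^\beta R|\preceq\eta^{\pi(j)}$.

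Since $U$ is a linear function of $(R,W)$ with coefficients polynomial in $\nu$, (ii) follows.
\end{proof}

Eleven applications of Lemma \ref{le-desc} to \eqref{boot} give $\cS(m_0-44,3)$. Hence, for $|\beta|\le\frac m2+4$,
\begin{equation}\label{low}
|D^\beta U|\preceq\eta^{\min\{1,\,3-\frac23j(\beta)\}},\qquad|D^\beta(V-1)|\preceq\eta,\qquad|D^\beta\nu|\preceq1 .
\end{equation}
In particular, three normal derivatives cost nothing. Combining \eqref{low} with Lemma \ref{le-front} and \eqref{ricc}, we obtain in the whole layer
\begin{equation}\label{sharp}
|\T s|\lesssim b\eta,\qquad|\Gamma|\lesssim(1+t)^{-1}\lesssim b,\qquad|\T\Gamma|\lesssim(1+t)^{-2},
\end{equation}
for the coefficients $\Gamma$ in \eqref{comm}. These constants do not depend on $m$.

\section{The linear wave equation in the shock layer}

In Sections 4 and 5, $\|\cdot\|$ and $\|\cdot\|_\Sigma$ are the norms of $L^2(\Pi_t)$ and $L^2(\Sigma_t)$. We use the pointwise quantities
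\begin{align*}
|f|_1'&=\eta|Nf|+\eta^{\frac12}|\nb f|+b|f|,& |f|_1&=|\T f|+|f|_1',\\
|f|_2'&=|\T f|_1'+\eta|Nf|_1'+\eta^{\frac12}|\nb f|_1'+b|f|_1',& |f|_2&=|\T f|_1+\eta|Nf|_1+\eta^{\frac12}|\nb f|_1+b|f|_1 .
\end{align*}
By \eqref{comm}, \eqref{low} and \eqref{sharp}, replacing $\T f$ by $Lf$ in $|f|_1$, $|f|_2$ or $|f|_2'$ gives an equivalent quantity. Also $\eta|Nf|_1\lesssim|f|_2'$, and
\begin{equation}\label{commL}
\begin{gathered}
{}[L,\nb],\ [\Lb,\nb]=O(b)\nb+O_*(\eta)N,\\
[L,N],\ [\Lb,N],\ [L,\Lb]=O_*(\eta)N+O_*(\eta)\nb .
\end{gathered}
\end{equation}
Since $w\approx\eta/b$, the one-dimensional trace inequality gives
\begin{equation}\label{trace}
\eta\|f\|_\Sigma^2\lesssim b^{-1}\big\||f|_1'\big\|^2,\qquad \eta\big\||f|_1\big\|_\Sigma^2\lesssim b^{-1}\big\||f|_2'\big\|^2 .
\end{equation}
Let $\chi=e^{-y/w}$. All constants $C$, $c_i$ and $\theta$ in this section are independent of $m$.

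\begin{lemma}\label{le-first}
There is an energy $E_1[\psi]\approx\||\psi|_1'\|^2+\eta\|L\psi\|^2$ such that, for all smooth $\psi$,
\[
\frac d{dt}E_1[\psi]+c_1\Big(b\big\||\psi|_1\big\|^2+\eta\big\||\psi|_1\big\|_\Sigma^2\Big)\le C\Big(bE_1[\psi]+\eta\|L\psi\|_\Sigma^2+b^{-1}\|\eta P\psi\|^2\Big).
\]
\end{lemma}

\begin{proof}
With a small constant $\theta>0$, put
\[
E_1=\int_{\Pi_t}\chi\Big\{\eta\big[(L\psi)^2+c^2|\nb\psi|^2\big]+\theta\eta^2\big[(\Lb\psi)^2+c^2|\nb\psi|^2\big]+b^2\psi^2\Big\}.
\]
The equivalence follows from $L-\Lb=2cN$. We use the identity
\begin{align*}
&\Lb(L\psi)^2+L(c^2|\nb\psi|^2)-2\nb\cdot(c^2L\psi\,\nb\psi)\\
&\qquad=2L\psi\,P\psi+(Lc^2)|\nb\psi|^2+2c^2\nb\psi\cdot[L,\nb]\psi-2L\psi\,\nb c^2\cdot\nb\psi .
\end{align*}
We also use the identity obtained by exchanging $L$ and $\Lb$, in which $P$ becomes $P+[L,\Lb]$, and the identity $L\psi^2=2\psi L\psi$. Multiply these three by $\chi\eta$, $\chi\theta\eta^2$ and $\chi b^2$, and integrate over $\Pi_t$. The tangential divergences vanish. By \eqref{commL}, the terms on the right other than those containing $P\psi$ or $\psi L\psi$ are $\lesssim bE_1$.

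For $Z=L$ or $\Lb$, the spatial part $u\pm c\nu$ of $Z$ has divergence $O(b)$. Hence, for $f\ge0$,
\[
\frac d{dt}\int_{\Pi_t}\chi f\le\int_{\Pi_t}\chi\Big(Zf-\frac{Zy}wf+Cbf\Big)+\int_{\Sigma_t}(Zy)f+\int_{\{y=w\}}\chi(\dot w-Zy)f .
\]
Here $Ly=-s$ and $\Lb y=2c-s$. The integrals over $\{y=w\}$ are nonpositive by Lemma \ref{le-front}. In the bulk, $-Ly/w\lesssim b$ and $\Lb y/w\gtrsim b/\eta$. The latter bound produces the dissipation $b\|L\psi\|^2$, up to a positive constant.

The integrand on $\Sigma_t$ is
\[
\eta\big[(2c-s)(L\psi)^2-sc^2|\nb\psi|^2\big]+\theta\eta^2\big[(2c-s)c^2|\nb\psi|^2-s(\Lb\psi)^2\big]-sb^2\psi^2 .
\]
Since $s\approx\eta$, for small $\theta$ this is at most $C\eta(L\psi)^2-c_1\eta|\psi|_1^2$.

Finally, for any $a>0$,
\[
\eta|L\psi\,P\psi|+\eta^2|\Lb\psi\,P\psi|+b^2|\psi L\psi|\le ab(L\psi)^2+C(a)\big(b\eta^2(\Lb\psi)^2+b^3\psi^2+b^{-1}(\eta P\psi)^2\big).
\]
Choose $a$ small, and note that the weights $\eta$ and $b$ are nonincreasing. Adding a multiple of $bE_1$ to both sides completes the proof.
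\end{proof}

\begin{lemma}\label{le-second}
There is an energy $E_2[f]$, with $\||f|_2'\|^2\lesssim E_2[f]\lesssim\||f|_2\|^2$, such that
\[
\frac d{dt}E_2[f]+c_2\Big(b\big\||f|_2\big\|^2+\eta\big\||f|_2\big\|_\Sigma^2\Big)\le C\Big(bE_2[f]+\eta\|Bf\|_\Sigma^2+b^{-1}\big\|\eta|Pf|_1\big\|^2\Big).
\]
\end{lemma}

\begin{proof}
With a new small constant $\theta>0$, set
\[
E_2[f]=E_1[Lf]+\theta\Big(\eta^2E_1[Nf]+\eta\sum_iE_1[\nb_if]+b^2E_1[f]\Big),
\]
and apply Lemma \ref{le-first} to each term.

\emph{Interior terms.} For $Z=L,N,\nb_i$ we have $[Z,P]=[Z,\Lb]L+\Lb[Z,L]-[Z,c^2\Db]$. By \eqref{commL} and \eqref{low},
\[
\eta|[L,P]f|+\eta^2|[N,P]f|+\eta^{\frac32}|[\nb,P]f|\le Cb|f|_2'+O_*(\eta^{\frac12})|f|_2 .
\]
Indeed, the only terms without a spare factor $\eta^{1/2}$ are $O(b)\eta\nb^2f$, from $[L,\Db]$, and $O(b)\eta^{3/2}N\nb f$, from $\Lb[\nb,L]$. The term with $|f|_2$ is absorbed by the dissipation.

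\emph{Boundary terms.} By \eqref{commL},
\[
\eta|LNf|+\eta^{\frac12}|L\nb f|+b|Lf|\lesssim|Lf|_1+b|f|_1 .
\]
For small $\theta$, the first term on the right is absorbed by the boundary flux of $Lf$. The second contributes $CbE_2$ by \eqref{trace}.

It remains to estimate $\eta\|L^2f\|_\Sigma^2$. On $\Sigma_t$ we have $L^2f=\T Lf+sNLf$, while everywhere
\begin{equation}\label{NL}
2cNLf=L^2f-c^2\Db f-Pf .
\end{equation}
Hence $(1-\frac s{2c})L^2f=Bf-\frac s{2c}Pf$ on $\Sigma_t$. The trace of $\eta Pf$ is bounded by \eqref{trace}.
\end{proof}

\section{Energy estimates for the nonlinear system}

Fix $\delta=10^{-3}$, write $f_\alpha=D^\alpha h$, and define the weights
\[
\omega_0(l)=\delta\min\{l,m\}+\tfrac12\max\{l-m,0\},\qquad\omega(\beta)=\omega_0(|\beta|)+\tfrac23j(\beta).
\]
We use the pointwise sums
\begin{gather*}
\F_2^2=\sum_{|\alpha|\le m}\eta^{2\omega(\alpha)}|f_\alpha|_2^2,\qquad
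\A^2=\sum_{|\alpha|\le m,\ j(\alpha)=0}\eta^{2+2\omega(\alpha)}|D^\alpha A|^2,\\
\mathsf U^2=\sum_{|\beta|\le m+2}\eta^{2\omega(\beta)}|D^\beta U|^2,\\
\G^2=1+\sum_{|\beta|\le m+2}\eta^{2\omega_0(|\beta|)}|D^\beta(V-1)|^2+\sum_{|\beta|\le m+1}\eta^{2+2\omega_0(|\beta|)}|D^\beta A|^2,
\end{gather*}
and $\X^2=\F_2^2+\mathsf U^2+\G^2$. The sums $\F_2'$ and $\F_1$ are defined like $\F_2$, using $|\cdot|_2'$ and $|\cdot|_1$. If $|\beta|>m$, the one or two outermost letters of $\beta$ can be counted in $|\cdot|_2$. Therefore
\begin{equation}\label{conv}
\eta^{\omega(\beta)}|D^\beta h|\preceq\F_2,\qquad|\beta|\le m+2 .
\end{equation}

\medskip\noindent{\bf Counting rule.}
Derivatives of $\nu$ are entries of $A$ or $\nb V$, or vanish. So every term below is a product of derivatives of $\Phi$ and $A$ with a bounded coefficient. Suppose that the product arises from a word $\alpha$, $|\alpha|\le m$, together with some extra letters, at most three of which are $N$. By \eqref{low} and the definition of $\X$, the product multiplied by $\eta^{\omega(\alpha)}$ is $\preceq\eta^a\X$, where $a$ is the sum of the following contributions:
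\begin{itemize}
\item $+1$ for each low factor that is a derivative of $\Phi$, including $\Phi$ itself;
\item $-1$ if the top factor is a derivative of $A$;
\item $-\frac23$ for each extra letter $N$ on the top factor, if that factor is a derivative of $U$;
\item $-\frac12$ for each unit by which the order of the top factor exceeds $|\alpha|$, and $+\delta$ if this order is less than $|\alpha|$.
\end{itemize}
A letter $N$ of $\alpha$ that falls on a low factor is paid for by its share $\eta^{2/3}$ of the weight. We call a term \emph{negligible} if, after multiplication by $\eta^{\omega(\alpha)}$, it is $O_*(\eta^\delta)\X$.

\subsection{Source terms}

\begin{lemma}\label{le-bulk}
In $\Pi_t$, for $|\alpha|\le m$,
\begin{equation}\label{bulk}
\eta^{1+\omega(\alpha)}|Pf_\alpha|_1\le Cb\,\eta^{\omega(\alpha)}|f_\alpha|_2'+\frac{C_m}{1+t}\F_2'+O_*(\eta^\delta)\X .
\end{equation}
For $|\alpha|\le m-1$,
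\begin{equation}\label{bulk2}
\eta^{\omega(N\alpha)}|\T Pf_\alpha|\le Cb\,\eta^{\omega(N\alpha)}|Nf_\alpha|_1+\frac{C_m}{1+t}\F_1+O_*(\eta^\delta)\X .
\end{equation}
\end{lemma}

\begin{proof}
Write $Pf_\alpha=D^\alpha P_2h+[P_2,D^\alpha]h+\sum q'Xf_\alpha$. Use \eqref{wave}, and move the letters of $P_2$ to the left by \eqref{C1} and \eqref{C2}. This gives
\begin{equation}\label{Pf}
Pf_\alpha=(b+H)Nf_\alpha+\sum_{|\alpha'|=|\alpha|,\ j(\alpha')\le j(\alpha)}\Gamma Nf_{\alpha'}+\text{remainder}.
\end{equation}
The remainder consists of four types of terms.
\begin{enumerate}
\item[(a)] Terms $(D^{\alpha_1}q)N^2f_{\alpha'}$, with $|\alpha'|<|\alpha|$ and $D^{\alpha_1}q$ low.
\item[(b)] Terms $\phi Xf_{\alpha'}$ or $\phi f_{\alpha'}$, where $\phi$ is a product of low derivatives of $\Gamma$ and $b$. Here $|\alpha'|\le|\alpha|$ and $j(\alpha')\le j(\alpha)$, and $|\alpha'|<|\alpha|$ if $X=N$.
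\item[(c)] Products with a low $\Phi$-factor whose top factor is a derivative of $\Phi$ of order at most $|\alpha|+1$, with at most one extra $N$.
\item[(d)] Products with a low $\Phi$-factor whose top factor is a derivative of $A$ of order at most $|\alpha|$.
\end{enumerate}
The list is exhaustive because, by \eqref{C2}, each commutator uses up one of the two letters of $P_2$. Thus two extra letters $N$ can reach the top factor only in (a).

By \eqref{sharp}, the two explicit terms of \eqref{Pf} give the first two terms on the right of \eqref{bulk} and \eqref{bulk2}. The remainder contributes $O_*(\eta^a)\X$, with $a$ as follows:
\[
\begin{array}{c|ccccc}
&\text{(a)}&\text{(b)},\ X=N&\text{other (b)}&\text{(c)}&\text{(d)}\\\hline
\eqref{bulk}&1/3&\delta&1/2&1/3&1/2\\
\eqref{bulk2}&\delta&\delta&1/6&1/2&2/3
\end{array}
\]
For (a), use $\eta|N^2f_{\alpha'}|_1\le|f_{N\alpha'}|_2$ and $\omega(N\alpha')+\frac23j(\alpha_1)\le\omega(\alpha)+\frac23$.

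For (b) with $X=N$, use $\eta|Nf_{\alpha'}|_1\le|f_{\alpha'}|_2$ in the first row, and $Nf_{\alpha'}=f_{N\alpha'}$ in the second. For the other terms (b), use $|Xf_{\alpha'}|_1\le\eta^{-1/2}|f_{\alpha'}|_2$.

For (c) and (d), use the counting rule. In the first row it gives $1+1-\frac23-1$ and $1+1-1-\frac12$. In the second row, count relative to the word $N\alpha$. This gives $1-\frac12$ for (c). For (d) it gives $1-1$, and the weight $\eta^{2/3}$ of the new letter $N$ is unused.
\end{proof}

\begin{lemma}\label{le-bdry}
On $\Sigma_t$, for tangential $\alpha$ with $|\alpha|\le m$,
\begin{equation}\label{TA}
\eta^{1+\omega(\alpha)}|\T D^\alpha A|\le C\eta^{\omega(\alpha)}|f_\alpha|_2+\frac{C_m}{1+t}\A+O_*(\eta^\delta)\X .
\end{equation}
On $\Sigma_t$, for all $|\alpha|\le m$,
\begin{equation}\label{Bf}
\eta^{\omega(\alpha)}|Bf_\alpha|\le Cb\,\eta^{\omega(\alpha)}\big(|f_\alpha|_1+\eta|D^\alpha A|\big)+\frac{C_m}{1+t}\F_1+O_*(\eta^\delta)\X ,
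\end{equation}
where the term $D^\alpha A$ is omitted if $\alpha$ is not tangential.
\end{lemma}

\begin{proof}
\emph{Step I: proof of \eqref{TA}.} Apply $D^\alpha$ to \eqref{ricc} and commute. The term of highest order is $-V'\nb\nb f_\alpha$, and $\eta|\nb^2f_\alpha|\lesssim|f_\alpha|_2$. The terms $\Gamma D^{\alpha'}A$ with $|\alpha'|=|\alpha|$ give $C_m(1+t)^{-1}\A$.

In every other term the top factor is of one of three kinds. It is a tangential derivative of $h$ of order at most $|\alpha|+1$, or a derivative of $A$ of order less than $|\alpha|$, or a derivative of $A$ of order $|\alpha|$ accompanied by a low $\Phi$-factor. After multiplication by $\eta$, the exponents are $\frac12$, $\delta$ and $1$.

\emph{Step II: tangential words in \eqref{Bf}.} Write $Bf_\alpha=D^\alpha Bh+[B,D^\alpha]h$ and use \eqref{BC}. The counting rule gives $a\ge\frac12$ for every term of $D^\alpha\mathcal Q_\Sigma$.

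In the other two terms of \eqref{BC}, the contributions in which all letters fall on a single factor $\sigma$, $\T\sigma$ or $A$ are
\[
\tfrac12(|A|^2-\dot b)f_\alpha,\qquad\sigma A:D^\alpha A,\qquad-\tfrac12(H+b)D^\alpha\T\sigma,\qquad-\tfrac12\T\sigma\,D^\alpha H .
\]
We have $|A|\lesssim b$, $|\dot b|\lesssim b^2$ and $|\T\sigma|\lesssim b\eta$. Moreover $D^\alpha\T\sigma=\T f_\alpha+\sum(D^{\alpha_1}\Gamma)f_{\alpha'}$. So these contributions obey \eqref{Bf}.

In the remaining contributions there are two cases. Either the top factor is $f_{\alpha'}$ or $\T f_{\alpha'}$ with $|\alpha'|<|\alpha|$. Or there is a low $h$-factor, and the top factor is a derivative of $A$ of order less than $|\alpha|$ or a derivative of $V$ of order at most $|\alpha|$. All these terms are negligible.

We turn to $[B,D^\alpha]h$. By \eqref{C2}, $[\T^2,D^\alpha]h$ and $s[\T N,D^\alpha]h$ contain the terms
\[
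\Gamma\T f_{\alpha'},\qquad(\T\Gamma)f_{\alpha'},\qquad\Gamma\Gamma f_{\alpha'},\qquad s\Gamma Nf_{\alpha'},\qquad|\alpha'|=|\alpha| .
\]
By \eqref{sharp}, they contribute $C_m(1+t)^{-1}\F_1$. The analogous terms with shorter $\alpha'$ and low coefficients gain $\eta^\delta$. Terms whose top factor comes from $\Gamma$ are negligible by the counting rule, except for $(\T D^{\alpha_1}A)f_{\alpha'}$ with $|\alpha_1|<|\alpha|$. This term is negligible by \eqref{TA} for $\alpha_1$, since $f_{\alpha'}\preceq\eta$.

Letters falling on the coefficients of $B$ produce
\[
(D^{\alpha_1}s)\T Nf_{\alpha'},\qquad(D^{\alpha_1}\T s)Nf_{\alpha'},\qquad D^{\alpha_1}(sc)\,\Db f_{\alpha'},\qquad|\alpha'|<|\alpha| ,
\]
and their commutator terms. If the last factor is top, these are $\preceq|f_{\alpha'}|_2$, hence negligible. Otherwise the counting rule gives $a\ge\frac12$. All other commutator terms contain a factor $s$ or $\T s$ and have no extra $N$ on a top factor $h$. For them the counting rule again gives $a\ge\frac12$.

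\emph{Step III: words containing $N$.} Let $\alpha^*$ be $\alpha$ with one letter $N$ removed, and put $f=f_{\alpha^*}$. By \eqref{C1}, $f_\alpha-Nf$ is a sum of terms $(D^{\alpha_1}\Gamma)f_{\alpha'}$ of total length $|\alpha|-1$, with at most $j(\alpha)-1$ letters $N$. Hence
\[
\eta^{\omega(\alpha)}|f_\alpha-Nf|_2\preceq\eta^{\frac23}\X .
\]
Since $|B\psi|\lesssim|\psi|_2$, it suffices to estimate $BNf=\T LNf-\frac12sc\Db Nf$.

Commuting $N$ with one $\nb$ gives $|s\Db Nf|\preceq\eta^{-1/2}(|\nb f|_2+|f|_2)$. By \eqref{NL},
\[
2cLNf=L^2f-c^2\Db f-Pf+2c[L,N]f .
\]
Apply $\T$ and use \eqref{commL} and \eqref{low}. Together with the previous bound, this gives
\[
|BNf|\le C|\T Pf|+O_*(\eta^{-\frac12})\big(|\T f|_2+|\nb f|_2+|f|_2\big).
\]
Now $\omega(\alpha)=\omega(\T\alpha^*)+\frac23=\omega(\nb\alpha^*)+\frac23$. So the last term contributes $O_*(\eta^{1/6})\X$. The first term is bounded by \eqref{bulk2}, in which $Nf$ may be replaced by $f_\alpha$ up to a negligible error.
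\end{proof}

\subsection{The front and the velocity}

\begin{lemma}\label{le-X}
We have
\begin{equation}\label{Xb}
\|\X\|_\Sigma\preceq1+\|\F_2\|_\Sigma+\|\A\|_\Sigma .
\end{equation}
The energy $E_U=w\int_{\Pi_t}\chi\,\mathsf U^2$ satisfies, for some $c_3>0$,
\begin{equation}\label{Xi}
\frac d{dt}E_U+c_3\|\X\|^2\le O_*(1)\big(1+\|\F_2\|^2+\eta\|\F_2\|_\Sigma^2+\eta\|\A\|_\Sigma^2\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step I: the front.} On $\Sigma_t$, non-tangential words in $\G$ reduce to shorter ones by \eqref{ext}. Tangential derivatives of $V=V(\sigma)$ are bounded by \eqref{conv}. Tangential derivatives of $A$ of order at most $m$ are part of $\A$. Those of order $m+1$ whose outermost letter is $\T$ are bounded by \eqref{TA}.

It remains to bound $\eta^{3/2+\delta m}\nb D^\alpha A$ for tangential $\alpha$ with $|\alpha|=m$. By \eqref{C1}, \eqref{C2} and \eqref{ricc},
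\[
\nb D^\alpha A=\nb\nb D^\alpha\nu+\dots,\qquad\Db D^\alpha\nu=\nb D^\alpha H+\dots .
\]
The dots involve at most $m$ derivatives of $A$ and $m+1$ derivatives of $V$. After weighting they are $O_*(\eta^{1/2})\X$. Bochner's formula on $\Sigma_t$ gives $\|\nb^2\psi\|_\Sigma\lesssim\|\Db\psi\|_\Sigma+\|\nb\psi\|_\Sigma$. We apply it to $\psi=D^\alpha\nu$, so that only $\nb D^\alpha H$ has to be estimated.

By \eqref{shock},
\[
H=-a_1^{-1}\big(\sigma^{-1}\T\sigma+(\sigma^{-1}s-\sigma^2a_3)Nh+a_2b\big).
\]
Since $\sigma\approx\eta$, low derivatives of $\sigma$ divided by $\sigma$ are $\preceq1$. The leading terms of $\nb D^\alpha H$ are multiples of $\sigma^{-1}\nb\T f_\alpha$ and $\nb Nf_\alpha$, and both are $\lesssim\eta^{-3/2}|f_\alpha|_2$. The other terms are bounded by \eqref{conv} or are of the same kind as the dots. Thus
\[
\|\G\|_\Sigma\preceq1+\|\F_2\|_\Sigma+\|\A\|_\Sigma+\eta^\delta\|\X\|_\Sigma .
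\]

\emph{Step II: traces of $u$.} For tangential $\beta$, the relation $u=g(\sigma)\nu$ gives $\eta^{\omega(\beta)}|D^\beta u|\preceq\F_2+\G$. If $\beta$ contains $N$, move one such letter to the right. Then use \eqref{W} in the form $Nu=\nu Nh+\T u+\nb h+bu+Q$. This gives $\eta^{\omega(\beta)}|D^\beta u|\preceq\F_2+\eta^{2/3}\X$. We add these bounds to Step I and absorb the small multiples of $\X$, which proves \eqref{Xb}.

\emph{Step III: the front variables in the layer.} By \eqref{ext} and \eqref{low}, $|N\G|\preceq\G$. Hence $\G$ is comparable to its trace along each normal, and $\|\G\|^2\lesssim w\|\G\|_\Sigma^2$.

\emph{Step IV: the velocity in the layer.} For $|\beta|\le m+2$, the function $U_\beta=(h_\beta,u_\beta)=D^\beta U$ solves
\[
(D_th_\beta+c\dv u_\beta,\ D_tu_\beta+c\nabla h_\beta)=F_\beta .
\]
In each term of $F_\beta$, the top factor is of one of two kinds. It is a derivative of $\Phi$ of order at most $|\beta|$, with at most one extra $N$. Or it is a derivative of $A$ of order less than $|\beta|$, accompanied by a low $U$-factor. Hence $\eta^{\omega(\beta)}|F_\beta|\preceq\eta^{-2/3}\X$.

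The flux of $|U_\beta|^2$ in the direction of increasing $y$ is
\[
\mathcal J=(V-u\cdot\nu)|U_\beta|^2-2ch_\beta\,u_\beta\cdot\nu .
\]
It satisfies both $\mathcal J\ge-s|U_\beta|^2$ and $\mathcal J\ge\frac12|U_\beta|^2-Ch_\beta^2$. By the first inequality, the boundary $\{y=w\}$ contributes with a good sign. By the second, the energy identity with weight $\chi$ gives
\[
\frac d{dt}\int_{\Pi_t}\chi|U_\beta|^2+\frac1{4w}\int_{\Pi_t}\chi|U_\beta|^2\le\frac Cw\|h_\beta\|^2+C\|U_\beta\|_\Sigma^2+C\|U_\beta\|\,\|F_\beta\| .
\]
Multiply by the decreasing weight $w\eta^{2\omega(\beta)}$ and sum over $\beta$. The last term becomes $O_*(\eta^{1/3})\|\X\|^2$. Now \eqref{conv}, \eqref{Xb} and Step III yield \eqref{Xi}.
\end{proof}

\subsection{The top-order bound}

\begin{proposition}\label{pr-top}
There is a constant $C_0$, independent of $m$ and $M$, such that
\[
\cS(m-n-1,\ -C_0-2-\delta m)
\]
holds under the a priori assumption.
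\end{proposition}

\begin{proof}
Set
\[
\mathcal E=\sum_{|\alpha|\le m}\eta^{2\omega(\alpha)}E_2[f_\alpha]+b\eta\|\A\|_\Sigma^2+\eta^\delta E_U .
\]
All weights are nonincreasing, so their derivatives have a good sign. Lemma \ref{le-second} and \eqref{Xi} provide the dissipation
\begin{equation}\label{diss}
c_2b\|\F_2\|^2+c_2\eta\|\F_2\|_\Sigma^2+c_3\eta^\delta\|\X\|^2 .
\end{equation}

Square \eqref{bulk} and \eqref{Bf}, sum over $\alpha$, and use \eqref{trace}. The terms with the factor $Cb$ involve only the word $\alpha$ itself. They therefore contribute $Cb\,\mathcal E$, with $C$ independent of $m$. The terms with the factor $C_m(1+t)^{-1}$ contribute $C_m(1+t)^{-1}\mathcal E$, because $(1+t)b\ge\mu$.

Next, $\frac d{dt}\int_{\Sigma_t}f=\int_{\Sigma_t}(\T f+VHf)$. So \eqref{TA} and the Cauchy--Schwarz inequality give
\[
\frac d{dt}\big(b\eta\|\A\|_\Sigma^2\big)\le\Big(Cb+\frac{C_m}{1+t}\Big)\mathcal E+\frac{c_2}4\eta\|\F_2\|_\Sigma^2+O_*(\eta^{1+2\delta})\|\X\|_\Sigma^2 .
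\]

The negligible terms add up to $O_*(\eta^{2\delta})(\|\X\|^2+\eta\|\X\|_\Sigma^2)$. We must also account for $\eta^\delta$ times the right side of \eqref{Xi}. By \eqref{Xb}, for small $\ve$ all of these are bounded by half of \eqref{diss} plus $b\,\mathcal E+O_*(1)$. Therefore
\[
\frac d{dt}\mathcal E\le\Big(C_0b+\frac{C_m}{1+t}\Big)\mathcal E+O_*(1),\qquad\mathcal E(0)\le C_m ,
\]
with $C_0$ independent of $m$ and $M$. It follows that $\mathcal E\preceq e^{C_0\int_0^tb}\le\eta^{-2C_0}$.

The level sets of $y$ are convex with uniformly bounded curvature. Sobolev's inequality on these sets and on the interval $[0,w]$ gives
\[
\sup_{\Pi_t}|f|\lesssim w^{-\frac12}\sum_{i\le n}\big(\|\nb^if\|+w\|N\nb^if\|\big).
\]
Apply this to $f=D^\beta U$ with $|\beta|\le m-n-1$, and use $\eta^\delta E_U\le\mathcal E$.
\end{proof}

\section{Global existence and optimal decay}

\subsection{Closing the a priori assumption}

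Increasing $r$ if necessary, assume that $r>r_0+\frac n2$. Put
\[
l=\lceil5(C_0+3+r+\delta m)\rceil .
\]
Since $C_0$ does not depend on $m$ and $20\delta<\frac14$, we can fix $m$ so large that $m-n-1-4l\ge m_0\ge r+2$. This determines $k=m+2$.

Starting from Proposition \ref{pr-top}, apply Lemma \ref{le-desc} $l$ times. We obtain $\cS(m_0,1+r)$. In particular $|D^\beta U|\preceq\eta^{1-\frac23j(\beta)}$ for $|\beta|\le m_0$. For small $\ve$ this improves \eqref{boot} by a factor $\frac12$. Lemma \ref{le-front} improves the assumption on the curvature.

The a priori assumption holds strictly at $t=0$. By continuity it holds on all of $[0,T^*)$. Moreover, for Cartesian derivatives of $U$,
\begin{equation}\label{traces}
|\partial_{t,x}^\beta U|\preceq\eta\quad(|\beta|\le r),\qquad|\nb^i\nu|\preceq1\quad(i\le r)\qquad\text{on }\Sigma_t .
\end{equation}

\subsection{The flow behind the shock}\label{sec-int}

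In this subsection $\|\cdot\|$ is the norm of $L^2(\Omega_t)$, and $\mathcal B$ denotes any quantity that is $O_*(\eta^2)$. By \eqref{traces}, all boundary integrals arising below are of this kind. The domains $\Omega_t$ are convex with bounded curvature, so their Sobolev constants are uniform in $t$. The time weights below are of the type used in \cite{HY}. Put
\[
Y=\sum_{1\le|\alpha|\le r}\|\partial_x^\alpha U\|^2,\qquad I=\sum_{|\alpha|\le r-1}\int_{\Omega_t}\partial_x^\alpha u\cdot\nabla\partial_x^\alpha h,\qquad\mathcal D=b\|u\|^2+b^{-1}Y .
\]

\begin{lemma}\label{le-int}
There is a functional $\mathcal F$, comparable to $\|U\|^2+b^{-2}Y$, such that $\mathcal F\le C\ve^2$ on $[0,T^*)$. There are also $t_0,c_4>0$, independent of $\ve$, such that
\begin{equation}\label{lyap}
\mathcal F'+c_4\mathcal D\le\mathcal B\qquad\text{for }t\ge t_0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $r-1>\frac n2$, the usual energy and commutator estimates for \eqref{sym} give, as long as $\|U\|_{H^r}\le1$,
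\begin{align}
\tfrac d{dt}\|U\|^2+2b\|u\|^2&\le C\|h\|_{L^\infty}\|u\|\,\|\nabla h\|+C\|\nabla u\|_{L^\infty}\|u\|^2+\mathcal B,\nonumber\\
Y'+2b\|\nabla u\|_{H^{r-1}}^2&\le C\|\nabla u\|_{H^{r-1}}Y+\mathcal B,\label{Y}\\
I'+\tfrac12\|\nabla h\|_{H^{r-1}}^2&\le C\|\nabla u\|_{H^{r-1}}^2+Cb^2\|u\|^2+C\|U\|_{H^r}Y+\mathcal B .\nonumber
\end{align}
In \eqref{Y} we used that every cubic term contains $u$. Let $\mathcal F=\|U\|^2+b^{-2}Y+\theta b^{-1}I$ with $\theta>0$ small. Then
\[
\mathcal F'+2c_4\mathcal D\le C\Big(\mathcal F^{\frac12}+\frac1{(1+t)b}\Big)\mathcal D+\mathcal B .
\]
Since $(1+t)b\to\infty$, we can fix $t_0$ so that \eqref{lyap} holds while $\mathcal F$ is small. On $[0,t_0]$ we use Gronwall's inequality. A continuity argument gives $\mathcal F\le C\ve^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemma \ref{le-int} bounds $U$ in $H^r(\Omega_t)$, hence in $C^{r_0}$, and keeps $\rho$ close to $1$. The front is controlled by \eqref{traces}. By Lemma \ref{le-front}, $\Omega_t$ is convex and $\sigma\approx\eta$. Proposition \ref{pr-local} now gives $T^*=\infty$.

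Insert \eqref{traces} into \eqref{Ainv} and \eqref{logs}. We get $A^{-1}=A(0)^{-1}+tI+O(\ve)$, and therefore
\[
\T\log\sigma=-\frac b2-\frac12\sum_i\frac{\kappa_i}{1+t\kappa_i}+O\big(\ve(1+t)^{-2}\big).
\]
Integration gives \eqref{law}. Finally, the support function of $\Omega_t$ has time derivative $V=1+O(\eta)$. This proves the statement on the Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We use Fourier splitting \cite{Sc}. Put $a=\frac{1+\lambda}2n$, $\varrho=\rho-1$ and $J=\rho u$.

\emph{Step I: low frequencies.} By the Rankine--Hugoniot conditions, the equations
\[
\partial_t\varrho+\dv J=0,\qquad\partial_tJ+\nabla\varrho+bJ=-\dv\mathcal N
\]
hold in distributions on $\R^n$, with $\|\mathcal N\|_{L^1}\le C\|U\|^2$. Hence
\[
\partial_t(|\hat\varrho|^2+|\hat J|^2)\le Cb^{-1}|\xi|^2|\hat{\mathcal N}|^2 ,
\]
and so
\begin{equation}\label{four}
|\hat\varrho(t,\xi)|^2\le C\ve^2\big(1+|\xi|^2(1+t)^{1+\lambda}\big).
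\end{equation}

\emph{Step II: high frequencies.} Extend the trace of $\varrho$ into $\Omega_t$ along normals, and cut it off at a fixed small distance from $\Sigma_t$. The square of the $H^1(\Omega_t)$ norm of this extension is $\mathcal B$. Subtracting it from $\varrho$ leaves a function in $H^1(\R^n)$. Thus, for $\zeta^2=\ell^2b/(1+t)$ with $\ell\ge1$,
\begin{equation}\label{tail}
\int_{|\xi|\ge\zeta}|\hat\varrho|^2d\xi\le C\zeta^{-2}Y+\mathcal B .
\end{equation}

\emph{Step III: the rates.} We have $\mathcal F\le C\|\varrho\|^2+Cb^{-1}\mathcal D$. For $t$ large depending on $\ell$, \eqref{four} and \eqref{tail} give
\[
\mathcal F\le C(\ell)\ve^2(1+t)^{-a}+C\ell^{-2}(1+t)\mathcal D .
\]
Fix $\ell$ large. Then \eqref{lyap} gives
\[
\mathcal F'+\frac{a+1}{1+t}\mathcal F\le C\ve^2(1+t)^{-a-1}
\]
for large $t$. Hence $\mathcal F\le C\ve^2(1+t)^{-a}$. By \eqref{lyap} again, $\int_{t/2}^t\mathcal D\le C\ve^2(1+t)^{-a}$.

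Next, \eqref{Y} implies $Y'\le C\mathcal DY+\mathcal B$, and $\mathcal D$ is integrable. So $Y(t)$ is bounded by a constant times the mean of $Y$ over $[\frac t2,t]$, up to an error that decays faster than any power. Since $Y\le b\mathcal D$, we obtain
\[
Y\le C\ve^2(1+t)^{-a-1-\lambda}.
\]
Finally $\|\nabla u\|_{L^\infty}\le C\ve b$, so the velocity equation gives
\[
\tfrac d{dt}\|u\|^2+b\|u\|^2\le Cb^{-1}Y+\mathcal B .
\]
Hence $\|u\|^2\le C\ve^2(1+t)^{-a-1+\lambda}$. This proves \eqref{decay}.

\emph{Step IV: the profile.} The function $z=\hat\varrho-ib^{-1}\xi\cdot\hat J$ satisfies
\[
\big|\partial_tz+b^{-1}|\xi|^2z\big|\le\big(b^{-2}|\xi|^3+(b^{-1})'|\xi|\big)|\hat J|+Cb^{-1}|\xi|^2|\hat{\mathcal N}| .
\]
Fix $\ell$ and let $|\xi|\le\zeta(t)$. By \eqref{four} and the equation for $J$, for $\tau\le t$ we have
\[
|\hat J(\tau,\xi)|\le C(\ell)\big(e^{-\int_0^\tau b}+|\xi|/b(\tau)\big).
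\]
Also $\|\mathcal N(\tau)\|_{L^1}\to0$ as $\tau\to\infty$. The integral over $[0,t]$ of the right side of the inequality for $z$ is therefore
\[
O\big(|\xi|+|\xi|^4t^{1+3\lambda}+|\xi|^2t^{2\lambda}\big)+o(1)=o(1).
\]
Consequently $\hat\varrho-\bar\varrho\exp(-|\xi|^2\int_0^tb^{-1})\to0$ uniformly on $\{|\xi|\le\zeta(t)\}$, a set of measure $C(\ell)(1+t)^{-a}$.

On the complement, \eqref{tail} and the bound on $Y$ show that the square of the $L^2$ norm of $\hat\varrho$ is at most $C\ell^{-2}(1+t)^{-a}$ for large $t$. The same is true of the Gaussian. Letting $t\to\infty$ and then $\ell\to\infty$ proves \eqref{gauss}.
\end{proof}

\end{document}
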